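\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{defn*}{Definition}
\newtheorem*{Q*}{Question}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}

\theoremstyle{remark}
\newtheorem{rmq}[defn]{Remark}

\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Ann}{\mathrm{Ann}}

\title{Radicals of groups and Lie rings with finitely many types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}Let $G$ be an $\aleph_0$-categorical group. We show that the Fitting subgroup of $G$ is nilpotent and that the soluble radical of $G$ is soluble. Wilson conjectured that $G$ is nilpotent if it is locally nilpotent. The conjecture holds for Fitting groups and Baer groups, for $4$-Engel groups, and for groups of exponent $4$, $5$ or $7$. It also holds whenever, for a single value of $m$, the $m$-generated subgroups of $G$ have class less than $2^m-1$. Every $\aleph_0$-categorical $n$-Engel Lie algebra of characteristic $p>n$ is nilpotent.\end{abstract}

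\maketitle

In~\cite{Mil}, Milliet proved that the Jacobson radical of a ring with few types is locally nilpotent. For an $\aleph_0$-categorical ring, Cherlin had shown it to be nilpotent \cite{Che,Che2}. We are concerned here with the same passage from local to global nilpotency in groups and Lie rings. Our argument resembles the device by which Milliet treats the finite extensions of a weakly small field. One forgets the whole structure but for an abelian group and a few of its endomorphisms, and the scarcity of types becomes a constraint on the chains of subgroups definable in this \emph{Abelian structure}. The radical we look at is the following.

\begin{defn*}The \emph{Fitting subgroup} $\Fit(G)$ of a group $G$ is the subgroup generated by the nilpotent normal subgroups of $G$. We call $G$ a \emph{Fitting group} if it equals $\Fit(G)$, and a \emph{Baer group} if it is generated by its abelian subnormal subgroups.\end{defn*}

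Let us review what is known. Wilson and Apps classified the characteristically simple $\aleph_0$-categorical groups, leaving aside possible perfect $p$-groups \cite{Wil,Apps}. Wilson conjectured that there are none, or equivalently that \emph{a locally nilpotent $\aleph_0$-categorical group is nilpotent}. This holds for soluble groups, as a consequence of Cherlin's theorem. It holds under additional model theoretic hypotheses, such as stability \cite[Baur, Cherlin, Macintyre]{BCM} or the absence of the strict order property \cite[Macpherson]{Mac}. Without such hypotheses, progress has been made one Engel identity at a time. D'Elb\'ee proved the analogous statement for $3$-Engel Lie algebras of characteristic $5$ and for $4$-Engel Lie algebras of characteristic $3$ \cite{dE1,dE2}, and then the conjecture for $4$-Engel $5$-groups \cite{dE3}. See also \cite{DDT} for a recent discussion of the problem.

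Section~\ref{Tools} gathers the classical material. In Section~\ref{Comm}, we show that when the normal closures of elements have bounded class, a commutator of greatest possible weight in several variables is symmetric in them, up to inversion. In Section~\ref{Rad}, we use this symmetry to build Abelian structures with three parameters and arbitrarily long chains of definable subgroups. It follows that \emph{the Fitting subgroup of every $\aleph_0$-categorical group is nilpotent}, and that its soluble radical is soluble.

In Section~\ref{LN}, we derive Wilson's conjecture for every group in which one of an explicit sequence of words vanishes. This covers all $4$-Engel groups and the groups of exponent $4$, $5$ and $7$. We do not prove the conjecture in full. What remains of it is reduced to a question on groups of finite exponent in which categoricity plays no part.

Section~\ref{Lie} deals with Lie rings. We show in particular that \emph{an $\aleph_0$-categorical $n$-Engel Lie algebra of characteristic $p>n$ is nilpotent}, for every $n$ and $p$.

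\section{Countably categorical tools}\label{Tools}

All structures are countable, and finite ones count as $\aleph_0$-categorical. By Ryll-Nardzewski's Theorem, a structure is $\aleph_0$-categorical if and only if its automorphism group has finitely many orbits on $n$-tuples for every $n$. A relation which is invariant under the automorphisms fixing a finite tuple is then definable over that tuple, and any structure interpretable with finitely many parameters is again $\aleph_0$-categorical. An $\aleph_0$-categorical group is locally finite, and has finite exponent.

We write $x^y$ for $y^{-1}xy$ and $[x,y]$ for $x^{-1}x^y$. Longer commutators are left-normed unless otherwise stated, and $\gamma_k(G)$ is the $k$th term of the lower central series of $G$. The normal closure of an element $b$ is written $\langle b\rangle^G$. By Fitting's Theorem, $\Fit(G)$ is locally nilpotent, and consists of the elements $b$ such that $\langle b\rangle^G$ is nilpotent.

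An $\aleph_0$-categorical group $G$ has finitely many characteristic subgroups, so we may choose a maximal chain $1=G_0<G_1<\dots<G_r=G$ of them. We call the groups $G_{i+1}/G_i$ the \emph{factors} of $G$. They are $\aleph_0$-categorical and characteristically simple.

\begin{fact}[Cherlin \cite{Che,Che2}]\label{Cherlin}An $\aleph_0$-categorical associative nil ring is nilpotent.\end{fact}

\begin{fact}[Hall \cite{Hall}]\label{Hall}If $K$ is a nilpotent normal subgroup of $G$ and $G/[K,K]$ is nilpotent, then $G$ is nilpotent.\end{fact}

The next lemma is known (see \cite{Wil}). We give its proof since it will be reused for Lie rings.

\begin{lem}\label{sol}A soluble, locally nilpotent, $\aleph_0$-categorical group is nilpotent.\end{lem}

\begin{proof}By induction on the derived length and Fact~\ref{Hall}, we may assume that the group $G$ is metabelian. Its derived subgroup is a module over the commutative ring $R=\mathbf Z[G/G']$. Let $I$ be the augmentation ideal of $R$, and $v$ an element of $G'$. The ring $R/\Ann(v)$ can be identified with $\langle v\rangle^G$ by mapping $r$ to $vr$. Its multiplication and the image of $I$ are then invariant under the automorphisms of $G$ fixing $v$, hence definable.

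For every $g$ in $G$, the group $\langle v,g\rangle$ is nilpotent, so a power of $g-1$ annihilates $v$. As $R$ is commutative, the image of $I$ is a nil ring. By Fact~\ref{Cherlin}, there is a natural number $k$ such that $vI^k$ is zero. There are finitely many orbits for $v$, so one $k$ serves for all of them, and $G$ is nilpotent.\end{proof}

\section{Commutators of top weight}\label{Comm}

In this section, $G$ is any group. A \emph{commutator} may be bracketed in any way, and a single element counts as a commutator with one entry.

\begin{lem}\label{filt}Let $B$ be a normal subgroup of $G$. Put $B_0=G$, and $B_k=\gamma_k(B)$ for $k\geq1$. Consider a commutator with $k$ marked entries, all of which lie in $B$.\begin{enumerate}
\item Its value lies in $B_k$.
\item Its value modulo $B_{k+1}$ only depends on the unmarked entries through their classes modulo $B$.
\item Inverting one marked entry inverts its value modulo $B_{k+1}$.\end{enumerate}\end{lem}

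\begin{proof}The groups $B_i$ are normal in $G$, and $[B_i,B_j]\leq B_{i+j}$ holds for all $i,j\geq0$. Let $x$ be in $B_i$ and $y$ in $B_j$. The identities
$$[xx',y]=[x,y]^{x'}[x',y]\qquad\text{and}\qquad[x,yy']=[x,y'][x,y]^{y'}$$
show that the class of $[x,y]$ modulo $B_{i+j+1}$ only depends on $xB_{i+1}$ and $yB_{j+1}$. They also show that this class is multiplicative in $x$ if $i\geq1$, and in $y$ if $j\geq1$. The three statements follow by induction on the number of entries.\end{proof}

For the rest of the section, $N\geq1$ is a natural number such that \emph{$\langle b\rangle^G$ is nilpotent of class at most $N$ for every $b$ in $G$}.

\begin{defn}A function $F(x_1,\dots,x_n)$ from $G^n$ to $G$ has \emph{top weight} if it is given by a commutator whose entries are either constants, or of the form $x_i^g$ with $g$ a constant, each variable $x_i$ occurring in exactly $N$ entries.\end{defn}

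\begin{prop}\label{swap}Let $F(x_1,\dots,x_n)$ have top weight.\begin{enumerate}
\item If two of its arguments are equal, the value of $F$ is $1$.
\item Permuting the arguments either preserves or inverts the value of $F$.\end{enumerate}\end{prop}

\begin{proof}Treating the other arguments as constants, we may assume that $n$ is $2$.

$(1)$ The commutator $F(b,b)$ has $2N$ entries in $\langle b\rangle^G$, so it is trivial by Lemma~\ref{filt}(1).

$(2)$ By Lemma~\ref{filt}(2), the value of $F(x,y)$ does not change if $y$ is altered modulo $\langle x\rangle^G$, nor if $x$ is altered modulo $\langle y\rangle^G$. Three such moves give
$$F(a,b)=F(ab,b)=F(ab,a^{-1})=F(b,a^{-1}).$$
By Lemma~\ref{filt}(3), the last term equals $F(b,a)^{(-1)^N}$.\end{proof}

\begin{rmq}When $N$ is $1$, Proposition~\ref{swap} contains Levi's identity $[g,a,b]=[g,b,a]^{-1}$ for $2$-Engel groups. In general, it resembles the Razmyslov-Zubrilin exchange of two sets of alternating variables in an algebra with a Capelli identity (see \cite{Raz}).\end{rmq}

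\begin{defn}A \emph{block} is a function of the form $\alpha(x)=[x^{g_1},\dots,x^{g_N}]$, where $g_1,\dots,g_N$ are in $G$.\end{defn}

\begin{lem}\label{block}Suppose that $G$ is perfect and characteristically simple, and that some $\langle b\rangle^G$ has class exactly $N$. Let $X$ be the set of all values of all blocks.\begin{enumerate}
\item Every element of $X$ has an abelian normal closure.
\item For every bracketing, there is a non-trivial commutator with that bracketing and with entries in $X$.\end{enumerate}\end{lem}

\begin{proof}The values of the blocks at an element $b$ generate $\gamma_N(\langle b\rangle^G)$, which is an abelian normal subgroup. This proves $(1)$, and shows that $X$ has a non-trivial element. As $X$ is invariant under automorphisms, it generates $G$. If $Y$ and $Z$ are two generating sets of $G$ which are closed under conjugation, the commutators $[y,z]$ with $y$ in $Y$ and $z$ in $Z$ form a set which is closed under conjugation and generates $[G,G]=G$. By induction, the commutators of a given bracketing with entries in $X$ generate $G$.\end{proof}

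\section{The radicals of a countably categorical group}\label{Rad}

The next proposition is the heart of the paper. The elements $u$ and $u'$ in its proof stand for two sums $\sum s_jt_{j-1}$ and $\sum s_jt_j$ in a commutative ring whose generators have square zero. Using such long sums as parameters is in the spirit of Cherlin's work on nil rings \cite{Che}. No ring is available here, and Proposition~\ref{swap} takes the place of commutativity.

\begin{prop}\label{main}A characteristically simple $\aleph_0$-categorical group with a non-trivial abelian normal subgroup is abelian.\end{prop}

\begin{proof}Suppose that $G$ is a counterexample. Then $G$ is perfect and equals $\Fit(G)$. As there are finitely many orbits on $G$, the classes of the groups $\langle b\rangle^G$ have a maximum $N\geq1$, and Section~\ref{Comm} applies. We fix a natural number $n\geq2$, and show that $G^4$ has more than $n$ orbits. As $n$ is arbitrary, this will be a contradiction.

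\medskip
\textit{(1) We choose a long commutator.}

By Lemma~\ref{block}(2), there are $c$ and $d$ in $X$, blocks $\alpha_1,\dots,\alpha_n,\beta_0,\dots,\beta_n$, and elements $s_1,\dots,s_n,t_0,\dots,t_n$ of $G$ such that, writing
\begin{align*}
V(x_1,\dots,x_{n-1})&=[d,\alpha_1(x_1),\dots,\alpha_{n-1}(x_{n-1})],\\
U(x,y)&=[c,\alpha_n(x),\beta_0(y)],\\
F(z;y_1,\dots,y_n)&=[z,\beta_1(y_1),\dots,\beta_n(y_n)],
\end{align*}
the element
$$e=F\big([V(s_1,\dots,s_{n-1}),U(s_n,t_0)];t_1,\dots,t_n\big)$$
is not $1$.

Put $A=\langle d\rangle^G$ and $C=\langle c\rangle^G$. Both groups are abelian by Lemma~\ref{block}(1). The function $V$ takes its values in $A$, and $U$ takes its values in $C$. Commutation with a fixed element of $G$ is an endomorphism of $A$. Moreover $[A,C]$ lies in $A\cap C$, so for $a$ in $A$, the map $x\mapsto[a,x]$ is a homomorphism from $C$ to $A$.

\medskip
\textit{(2) We define an Abelian structure.}

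Consider the two following elements of $C$:
$$u=\prod_{i=1}^nU(s_i,t_{i-1})\qquad\text{and}\qquad u'=\prod_{i=1}^nU(s_i,t_i).$$
We equip $A$ with the endomorphisms $a\mapsto[a,u]$ and $a\mapsto[a,u']$, and define subgroups $R_k$ of $A$ by
$$R_0=A\qquad\text{and}\qquad R_{k+1}=\big\{[a,u']:a\in A\text{ and }[a,u]\in R_k\big\}.$$
By induction on $k$, they form a descending chain. Note that $R_k$ is obtained from the triple $(d,u,u')$ alone, in a way that commutes with the automorphisms of $G$.

\medskip
\textit{(3) We find an element $w_j$ in $R_j$, for $0\leq j\leq n$.}

For $1\leq j\leq n$, let $v_j$ be the value of $V$ at the sequence $s_1,\dots,s_n$ with $s_j$ left out. For $0\leq j\leq n$, put
$$w_j=[v_n,U(s_n,t_j)].$$
For a fixed $t$, the function $[V(x_1,\dots,x_{n-1}),U(x_n,t)]$ has top weight in $x_1,\dots,x_n$. By Proposition~\ref{swap}, the commutator $[v_j,U(s_i,t_k)]$ is trivial if $i\neq j$, and equals $w_k^{\pm1}$ if $i=j$. Hence
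$$[v_j,u]=w_{j-1}^{\pm1}\qquad\text{and}\qquad[v_j,u']=w_j^{\pm1}\qquad(1\leq j\leq n).$$
As $w_0$ is in $A$, it follows by induction that $w_j$ belongs to $R_j$.

\medskip
\textit{(4) We show that $w_j$ is not in $R_{j+1}$.}

For $0\leq j\leq n$, let $f_j(z)$ be the value of $F(z;\cdot)$ at the sequence $t_0,\dots,t_n$ with $t_j$ left out. Each $f_j$ is an endomorphism of $A$. For any fixed $a$ in $A$ and $s$ in $G$, the function $F([a,U(s,y_0)];y_1,\dots,y_n)$ has top weight in $y_0,\dots,y_n$. Proposition~\ref{swap} gives
\begin{equation}\tag{$*$}
f_j\big([a,U(s,t_i)]\big)=\begin{cases}1&\text{if }i\neq j,\\ f_0\big([a,U(s,t_0)]\big)^{\pm1}&\text{if }i=j.\end{cases}
\end{equation}
Taking $a=v_n$ and $s=s_n$, we get $f_j(w_j)=e^{\pm1}$, which is not $1$. So it is enough to show that $f_j$ is trivial on $R_{j+1}$.

Let $a$ be any element of $A$. As $t_0$ does not occur in the product defining $u'$, equation $(*)$ yields $f_0([a,u'])=1$. Thus $f_0$ is trivial on $R_1$. For $1\leq j\leq n$, it yields
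$$f_j([a,u'])=f_j\big([a,U(s_j,t_j)]\big)=f_{j-1}\big([a,U(s_j,t_{j-1})]\big)^{\pm1}=f_{j-1}([a,u])^{\pm1}.$$
So if $f_{j-1}$ is trivial on $R_j$, then $f_j$ is trivial on $R_{j+1}$.

\medskip
We have shown that $w_j$ lies in $R_j\setminus R_{j+1}$. The $n+1$ tuples $(d,u,u',w_j)$ are therefore in pairwise distinct orbits.\end{proof}

\begin{thm}\label{fit}The Fitting subgroup of an $\aleph_0$-categorical group is nilpotent.\end{thm}

\begin{proof}The Fitting subgroup $H$ is characteristic, hence $\aleph_0$-categorical. In any factor $S$ of $H$, every element has a nilpotent normal closure. The centre of the normal closure of a non-trivial element is a non-trivial abelian normal subgroup of $S$, so $S$ is abelian by Proposition~\ref{main}. Thus $H$ is soluble. Being locally nilpotent, it is nilpotent by Lemma~\ref{sol}.\end{proof}

\begin{cor}\label{baer}In an $\aleph_0$-categorical group $G$, every nilpotent subnormal subgroup is contained in $\Fit(G)$. In particular, an $\aleph_0$-categorical Baer group is nilpotent.\end{cor}

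\begin{proof}Let $a$ be an element of a nilpotent subnormal subgroup. Then $\langle a\rangle$ is subnormal in $G$, so the series defined by $H_0=G$ and $H_{i+1}=\langle a\rangle^{H_i}$ reaches $\langle a\rangle$ in finitely many steps. Every $H_i$ is definable over $a$, hence $\aleph_0$-categorical. By Theorem~\ref{fit}, the group $\Fit(H_{i+1})$ is a nilpotent normal subgroup of $H_i$, so it lies in $\Fit(H_i)$. It follows that $a$ is in $\Fit(G)$.\end{proof}

\begin{cor}\label{rad}In an $\aleph_0$-categorical group, the soluble subnormal subgroups generate a soluble group.\end{cor}

\begin{proof}Let $R$ be a maximal soluble characteristic subgroup of $G$. By Theorem~\ref{fit}, the Fitting subgroup of $G/R$ is trivial. By Corollary~\ref{baer}, the group $G/R$ has no non-trivial abelian subnormal subgroup, and therefore no soluble one. So $R$ contains every soluble subnormal subgroup of $G$.\end{proof}

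\section{Locally nilpotent groups}\label{LN}

Let us define words $z_m$ in the variables $x_1,\dots,x_m$ by
$$z_1=x_1\qquad\text{and}\qquad z_{m+1}=\big[z_m,z_m^{\,x_{m+1}}\big].$$

\begin{thm}\label{crit}Let $G$ be a locally nilpotent $\aleph_0$-categorical group. The following are equivalent.\begin{enumerate}
\item $G$ is nilpotent.
\item For some $m$, every $m$-generated subgroup of $G$ has class less than $2^m-1$.
\item For some $m$, the law $z_m=1$ holds in $G$.
\item Every factor of $G$ has a non-trivial abelian normal subgroup.\end{enumerate}\end{thm}

\begin{proof}It is clear that $(1)$ implies $(2)$. As $[z,z^x]$ equals $[z,[z,x]]$, the word $z_m$ lies in the term $\gamma_{2^m-1}$ of the free group on $x_1,\dots,x_m$. So $(2)$ implies $(3)$.

Let $S$ be a non-trivial group with no non-trivial abelian normal subgroup. For every $a\neq1$ in $S$, there is some $g$ in $S$ with $[a,a^g]\neq1$. By induction, every $z_m$ takes a non-trivial value in $S$. So $(3)$ implies $(4)$.

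If $(4)$ holds, then $G$ is soluble by Proposition~\ref{main}, and nilpotent by Lemma~\ref{sol}.\end{proof}

Condition $(2)$ allows us to use the known bounds for the restricted Burnside problem.

\begin{fact}\label{bounds}Let $H$ be a finite group generated by $m\geq3$ elements.\begin{enumerate}
\item \emph{(Gupta, Newman \cite{GN})} If $H$ has exponent $4$, its class is at most $3m-2$.
\item \emph{(Higman \cite{Hig})} If $H$ has exponent $5$, its class is at most $Km$, where $K$ is an absolute constant.
\item \emph{(Vaughan-Lee \cite{VL7})} If $H$ has exponent $7$, its class is at most $51m^8$.\end{enumerate}\end{fact}

\begin{cor}An $\aleph_0$-categorical group of exponent $4$, $5$ or $7$ is nilpotent.\end{cor}

\begin{proof}It is a locally finite $p$-group, hence locally nilpotent. By Fact~\ref{bounds}, it satisfies Theorem~\ref{crit}(2) for every large enough $m$.\end{proof}

\begin{cor}An $\aleph_0$-categorical $4$-Engel group is nilpotent.\end{cor}

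\begin{proof}Finite Engel groups are nilpotent by Zorn's Theorem, so the group is locally nilpotent. Traustason has shown that a locally nilpotent $4$-Engel group is a Fitting group \cite{Tra}, and Theorem~\ref{fit} applies.\end{proof}

\begin{rmq}There are insoluble locally finite groups of exponent $4$, $5$ and $7$ (see \cite{VL}), so these exponents are out of reach of Lemma~\ref{sol} alone.\end{rmq}

If Wilson's conjecture fails, Theorem~\ref{crit} provides a factor of a counterexample with no non-trivial abelian normal subgroup. Being locally finite, locally nilpotent and characteristically simple, this factor is a $p$-group, and it has finite exponent. So the whole conjecture would follow from a positive answer to the next question, which we have not been able to decide.

\begin{Q*}Does every non-trivial locally finite $p$-group of finite exponent have a non-trivial abelian normal subgroup?\end{Q*}

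\section{Lie rings}\label{Lie}

For Lie algebras, a theorem of Kostrikin answers the corresponding question in a wide range of cases. A Lie ring is \emph{Engel} if for all $x$ and $y$, some bracket $[y,x,\dots,x]$ is zero, and \emph{$n$-Engel} if $n$ occurrences of $x$ always suffice. We call it \emph{characteristically simple} if no proper non-zero ideal is invariant under all its automorphisms.

In an $\aleph_0$-categorical Lie ring $L$, we choose a maximal chain $0=L_0<\dots<L_r=L$ of subrings invariant under automorphisms, each of them an ideal of the next one. The \emph{factors} $L_{i+1}/L_i$ are $\aleph_0$-categorical and characteristically simple.

\begin{prop}\label{mainL}A characteristically simple $\aleph_0$-categorical Lie ring with a non-zero abelian ideal is abelian.\end{prop}

\begin{proof}Let $L$ be a counterexample, and write $(b)$ for the ideal generated by an element $b$. The ring $L$ is perfect, and is the sum of its nilpotent ideals. As a sum of two nilpotent ideals is nilpotent, every $(b)$ is nilpotent. Let $N$ be the maximum of their classes.

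Say that a function has top weight if it is given by a Lie monomial in variables and constants, where each variable occurs exactly $N$ times. A monomial with $N+1$ entries in some $(b)$ is zero. So a function $F(x,y)$ of top weight satisfies $F(b,b)=0$ and, by multilinearity of the bracket,
$$F(a,b)=F(a+b,b)=F(a+b,-a)=F(b,-a)=(-1)^NF(b,a).$$
This is Proposition~\ref{swap} for $L$.

Call a block any function of top weight in one variable. The values of the blocks at $b$ span the abelian ideal $\gamma_N((b))$. So the set $X$ of all values of blocks spans a non-zero invariant ideal, which must be $L$. As $L$ is perfect, for every bracketing there is a non-zero monomial with that bracketing and with entries in $X$. This is Lemma~\ref{block} for $L$.

Steps $(1)$ to $(4)$ in the proof of Proposition~\ref{main} only use these two statements, together with the biadditivity of the bracket on $A\times C$ and the additivity of the maps $f_j$. They apply word for word in additive notation, with $A=(d)$ and $C=(c)$. So $L^4$ has infinitely many orbits, a contradiction.\end{proof}

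\begin{thm}\label{critL}An $\aleph_0$-categorical Engel Lie ring is nilpotent as soon as each of its factors has a non-zero abelian ideal.\end{thm}

\begin{proof}Such a ring $L$ is soluble by Proposition~\ref{mainL}, and we argue as in Lemma~\ref{sol}. If $K$ is an ideal, every $\gamma_i(K)/\gamma_{i+1}(K)$ is a quotient of the $i$th tensor power of the $L$-module $K/[K,K]$. So Fact~\ref{Hall} holds for Lie rings, and we may assume that $L$ is metabelian.

Let $R$ be the commutative ring of endomorphisms of $[L,L]$ generated by the identity and the maps $y\mapsto[y,x]$, and let $I$ be the ideal generated by the latter maps. For every $v$ in $[L,L]$, the ring $R/\Ann(v)$ and the image of $I$ in it are interpretable over $v$. This image is nil by the Engel condition, hence nilpotent by Fact~\ref{Cherlin}. As there are finitely many orbits for $v$, some power of $I$ annihilates $[L,L]$.\end{proof}

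\begin{cor}In an $\aleph_0$-categorical Lie ring, the sum of the nilpotent ideals is nilpotent.\end{cor}

\begin{proof}This sum is invariant under automorphisms, and each of its elements generates a nilpotent ideal. So it is an $\aleph_0$-categorical Engel Lie ring, every factor of which has a non-zero abelian ideal.\end{proof}

\begin{fact}[Kostrikin \cite{Kos}, see also {\cite[Chapter 3]{VL}}]\label{Kos}A non-zero $n$-Engel Lie algebra over a field of characteristic $p>n$ has a non-zero abelian ideal.\end{fact}

\begin{thm}An $\aleph_0$-categorical $n$-Engel Lie algebra of characteristic $p>n$ is nilpotent.\end{thm}

\begin{proof}Its factors are $n$-Engel Lie algebras over $\mathbf F_p$. We conclude by Fact~\ref{Kos} and Theorem~\ref{critL}.\end{proof}

\begin{rmq}Categoricity cannot be dropped. For every prime $p\geq5$, Razmyslov has constructed an insoluble $(p-2)$-Engel Lie algebra of characteristic $p$ (see \cite{Raz}).\end{rmq}

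With no restriction on the characteristic, we have the following counterpart of Theorem~\ref{crit}(2).

\begin{prop}Let $L$ be a locally nilpotent $\aleph_0$-categorical Lie ring, and $c(m)$ the greatest class of its $m$-generated subrings. Either $L$ is nilpotent, or there is a natural number $D\geq1$ such that $c(mD+1)\geq2^m$ for every $m$.\end{prop}

\begin{proof}If $L$ is not nilpotent, it has a factor $S$ with no non-zero abelian ideal by Theorem~\ref{critL}. For $a$ in $S$, let $I_k(a)$ be the additive span of the brackets $[a,g_1,\dots,g_r]$ with $0\leq r\leq k$. The relations $x\in I_k(a)$ increase with $k$ and are invariant under automorphisms. So there is some $D\geq1$ such that $I_D(a)$ is the ideal $(a)$ for every $a$.

The centraliser of an ideal is an ideal, so a non-zero element $a$ cannot centralise $(a)$. Hence some bracket $[a,[a,g_1,\dots,g_r]]$ with $r\leq D$ is non-zero. Starting from any non-zero element and repeating this $m$ times, we obtain a non-zero monomial of length at least $2^m$ in at most $mD+1$ elements of $S$.\end{proof}

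\end{document}
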